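# The BCH bound is not asymptotically tight for primitive narrow-sense codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest known gap between the minimum distance and the Bose distance of a primitive narrow-sense BCH code grows like the cube root of the length. We prove that the largest gap is linear in the length, for binary codes and for every alphabet of size $q\ge5$. For $q\ge 5$ we also determine the exact minimum distance on intervals of designed distances whose size is proportional to the length.

## 1. Introduction

Throughout, $n=q^m$, and $\mathcal C(q,m,\delta)$ is the $q$-ary primitive narrow-sense BCH code of length $n-1$ and designed distance $\delta$. Its minimum distance $d$ and Bose distance $d_B$ satisfy $d\ge d_B\ge\delta$. We study how far $d$ can be from $d_B$.

Most known results say that the two agree. Kasami and Lin [6] proved $d=\delta$ for a large binary family. Li [8] proved it for $\delta=q^m-q^{m-1}-q^i-1$ with $\frac{m-2}2\le i\le m-\lfloor m/3\rfloor-1$, and Zheng [10] extended this to $i\le m-2$. For binary codes of fixed rate, Berlekamp [2] showed that the true and designed distances are asymptotically equal.

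Charpin [4] recorded the conjecture that $d\le d_B+4$ for binary codes. Zheng, Yang, Zhang, Yan and Xiong [11], developing the divisibility argument of Kasami and Tokura [7], disproved it with codes satisfying
$$d-d_B\ge q^{\lfloor (m-1)/3\rfloor-1}.$$
Zheng [10] showed that equality holds for these codes. This gap, of order $n^{1/3}$, is the largest previously known. The authors of [11] ask whether the gap can grow faster, and how large it can be. We prove the following.

**Theorem 1.** For every $\varepsilon>0$ there is $c_0>0$ with the following property. Let $1\le h\le c_02^m$ be an integer such that $|h-2^i-2^j|\ge\varepsilon h$ for all integers $i,j$. Then for $\delta=2^{m-2}-1-h$, the code $\mathcal C(2,m,\delta)$ has $d\ge\delta+c_0h$.

**Theorem 2.** For every prime power $q\ge5$ there is $k_0$ with the following property. Let $m\ge k\ge k_0$ and
$$w_k=(q^m-1)\Big(1-\frac{2q^{k-1}}{q^k-1}\Big).$$
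If $q^m-2q^{m-1}-2q^{m-k}\le\delta\le w_k$, then $\mathcal C(q,m,\delta)$ has $d\ge w_k$. If also $k\mid m$, then $d=w_k$.

**Corollary 3.** Let $q=2$ or $q\ge5$. There is $c_q>0$ such that, for every sufficiently large $m$, some code $\mathcal C(q,m,\delta)$ has $d-d_B\ge c_q\,q^m$. Thus the largest gap has order exactly $q^m$, and $d/d_B\ge1+c_q$ for these codes.

*Proof.* We have $d_B=\delta$ whenever $n-1-\delta$ is the largest of its cyclic shifts in base $q$.

For $q=2$, take $h=21\cdot2^{m-J}$ and $\varepsilon=1/21$, with $J$ large and fixed. Then $n-1-\delta$ has digits $110\cdots0\,10101\,0\cdots0$, so $d_B=\delta$. Apply Theorem 1.

For $q\ge5$, fix $k\ge\max(k_0,2)$ and take $n-1-\delta=2q^{m-1}+q^{m-k}$. Then $d_B=\delta$ and $w_k-\delta\ge q^{m-k}/2$. Apply Theorem 2. ∎

Our constants are not explicit, and we do not settle $q=3$ or $q=4$.

**Method.** A codeword of weight close to $\delta$ is a polynomial that almost divides $x^n-x$. We repeatedly differentiate the resulting identities and extract $p$-th roots, where $p$ is the characteristic. This is in the spirit of Rédei's theory of lacunary polynomials [9] and its development in [3]. The binary argument was also guided by the theorem of Augot, Charpin and Sendrier [1] that the minimum-weight words for $\delta=2^{m-2}-1$ are Reed–Muller words.

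## 2. Preliminaries

### Words

Put $T=x^n-x$. A *word* is a polynomial $f=\sum a_ex^e\in\mathbb F_n[x]$ of degree less than $n-1$ with $f(\mathbb F_n)\subseteq\mathbb F_q$. Equivalently, $a_{qe}=a_e^q$, with indices modulo $n-1$. In particular, the set of exponents of $f$ is closed under cyclic shifts of the $m$ base-$q$ digits.

The code $\mathcal C(q,m,\delta)$ consists of the vectors $(f(\alpha))_{\alpha\ne0}$ for words $f$ of degree at most $n-1-\delta$. Let $Z(f)$ be the number of zeros of $f$ in $\mathbb F_n$. By translating $x$ we may assume $f(0)\ne0$, so
$$d=n-1-\max\{Z(f): f\ne0\text{ a word},\ \deg f\le n-1-\delta\}.\tag{1}$$

We write $D^{(j)}$ for the $j$-th Hasse derivative in $x$, and $g'=D^{(1)}g$. These operators extend uniquely to finite separable extensions of $\mathbb F_n(x)$. There $g'=0$ exactly when $g$ is a $p$-th power, and $D^{(q-1)}g$ is always a $q$-th power (see [5]).

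For rational $g$, let $\deg g$ be the order of its pole at infinity, so that $\deg D^{(j)}g\le\deg g-j$. Its *height* is the larger of the degrees of its numerator and denominator. We fix an extension of $\deg$ to the algebraic closure.

### Sequences

Both proofs start from a sequence of counterexamples with $n\to\infty$. Fix a nonprincipal ultrafilter on the index set. All limits, $o$- and $O$-statements, and identities are understood along it. Define:

- $\mathcal K$, the field of sequences of rational functions of height $O(n)$;
- $\mathcal P\subset\mathcal K$, the ring of those whose denominator has degree $o(n)$;
- $\mathcal S\subset\mathcal P$, the field of those of height $o(n)$.

For $g$ algebraic over $\mathcal K$, put $\langle g\rangle=\lim(\deg g)/n$, with $\langle0\rangle=-\infty$. The symbol $[t]$ denotes an unspecified element $g$ with $\langle g\rangle\le t$. We use the following immediate facts throughout.

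**(P1)** Let $g\in\mathcal P$. If $\langle g\rangle<0$ then $g=0$. If $\langle g\rangle\le0$ then $g\in\mathcal S$.

**(P2)** A nonzero element algebraic over $\mathcal S$ has $\langle g\rangle=0$. Hence any $g$ with $\langle g\rangle>0$ is transcendental over $\mathcal S$.

**(P3)** Both $\mathcal P$ and $\mathcal S$ are closed under $D^{(j)}$ for fixed $j$, and under taking $p$-th roots that exist in $\mathcal K$.

## 3. Alphabets of size at least five

**Proposition 4.** Let $q\ge5$. There is $c_0>0$ such that, for $n\ge1/c_0$, every nonzero word with
$$2n/q\le Z(f)\le\deg f\le(2/q+c_0)n$$
is an $\mathbb F_q^*$-multiple of $\phi(\phi-1)$ for some word $\phi$.

*Proof.* Take a sequence of counterexamples with $c_0\to0$. Then $s=T/f\in\mathcal P$. In this proof we measure $\langle\cdot\rangle$ in units of $1/q^2$. Put $y=x^{n/q}$, so that $\langle y\rangle=q$.

**Two factorizations.** Write $f=\gamma y^2+By+C$ with coefficients of degree less than $n/q$. Since $f$ is a word, also $f=\gamma^qx^2+B^qx+C^q$. Thus $0\ne\gamma\in\mathcal S$ and $\langle B\rangle,\langle C\rangle\le2$.

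Put $b=B/\gamma$ and $c=C/\gamma$, and let $r_1,r_2$ be the roots of $Y^2+bY+c$. Then
$$f=\gamma(y-r_1)(y-r_2)=\gamma^q(x-r_1^q)(x-r_2^q).$$
The difference $\Delta=r_1-r_2$ is nonzero. Otherwise $f/\gamma^q$ would be a square, giving $Z(f)\le n/q+o(n)$. Put
$$\lambda_i=\frac{y-r_i}{x-r_i^q},\qquad\text{so that}\qquad\lambda_1\lambda_2=\gamma^{q-1}.$$
We have
$$\lambda_1^q=D^{(q-1)}\frac{T}{x-r_1^q}=\gamma^qD^{(q-1)}(xs)-\gamma^qr_2^qD^{(q-1)}s,$$
and symmetrically for $\lambda_2$. Hence $\lambda_1=u-vr_2$ and $\lambda_2=u-vr_1$ with $u,v\in\mathcal P$. In particular $\lambda_1-\lambda_2=v\Delta$.

Next put
$$\Theta_i=\frac{\lambda_i'}{\lambda_i}=-\frac{r_i'}{y-r_i}-\frac1{x-r_i^q}.\tag{2}$$
We have $\Delta r_1'=-(b'r_1+c')$, $\Delta r_2'=b'r_2+c'$ and $1/\lambda_1=\lambda_2/\gamma^{q-1}$. So $\Delta\Theta_1$ is a polynomial in $r_1,r_2$ over $\mathcal P$, and exchanging the roots turns it into $-\Delta\Theta_2$. Therefore
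$$\Delta\Theta_1=H-\kappa r_2,\qquad-\Delta\Theta_2=H-\kappa r_1\tag{3}$$
with $H,\kappa\in\mathcal P$. Subtracting gives $\kappa=\Theta_1+\Theta_2=-\gamma'/\gamma\in\mathcal S$.

**The $\lambda_i$ are equal.** Order the roots so that $\rho=\langle r_1\rangle\ge\langle r_2\rangle$. Then $1\le\rho\le2$, $\langle r_2\rangle\le2-\rho$, and $\langle\lambda_2\rangle=-\langle\lambda_1\rangle=q(\rho-1)$.

Suppose $\rho>1$. Then $\langle\Delta\rangle=\rho$, $\langle r_1'\rangle\le\rho$ and $\langle r_2'\rangle\le2-\rho$. Thus $\Theta_1=[\rho-q]$. By (P1), $\lambda_1\notin\mathcal P$. It follows that $r_1,r_2\notin\mathcal K$, since otherwise $\gamma r_2$ would be a polynomial.

If $\kappa\ne0$, then $\langle\Theta_2\rangle=0$. By (2), $\langle x-r_2^q\rangle=0$, and so $\rho=2$. Now (3) gives $H-\kappa r_2=[4-q]$. Hence $r_2=\mu+[-1]$ with $\mu=H/\kappa\in\mathcal S$, and (2) gives
$$\Theta_2=-\frac1{x-\mu^q}+[-q].$$
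So $\Theta_1=\kappa-\Theta_2$ is an element of $\mathcal S$ plus $[-q]$. As $\langle\Theta_1\rangle<0$, in fact $\Theta_1=[-q]$. But then the nonzero element
$$(H-\kappa r_1)(H-\kappa r_2)=-\Delta^2\Theta_1\Theta_2=[4-q]$$
of $\mathcal P$ contradicts (P1).

If $\kappa=0$, then $H=[4-q]$, so $H=0$ and $\Theta_2=0$. By (2), $\lambda_2=-r_2'=[2-\rho]$. This contradicts $\langle\lambda_2\rangle=\langle v\Delta\rangle\ge\rho$.

Thus $\rho=1$ and $\langle\lambda_i\rangle=0$. If $v\ne0$, then $\langle v\rangle=\langle\Delta\rangle=0$, because $v,\Delta^2\in\mathcal P$ and $\langle v\Delta\rangle\le0$. The definition of $\lambda_i$ then gives $\lambda_1/\lambda_2=1+[-q]$. So $\langle v\Delta\rangle<0$, a contradiction. Hence $\lambda_1=\lambda_2$.

It follows that $\Delta=\lambda_1\Delta^q$, so $\gamma\Delta^2\in\mathbb F_q^*$. Scale $f$ so that $\gamma\Delta^2=1$. With $a=\Delta^{-q}$ and $\phi=(y-r_2)/\Delta=a(x-r_2^q)$, we obtain
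$$f=\phi(\phi-1),\qquad\phi^q-\phi=aT,\qquad a^2=\gamma^q.\tag{4}$$
It remains to show that $\phi$ and $a$ are polynomials over $\overline{\mathbb F}_q$. Then (4) shows that $\phi$ is a word.

**Odd $q$.** Since $2\phi-1=a(2x+b^q)$ and $\phi^2-\phi=f$, it suffices to show that $a^2$ has no root of odd multiplicity. Suppose it has $N\ge1$ such roots, and let $e$ be their least multiplicity. Choose a power $Q$ of $q$ with $e<Q\le qe$. Then $NQ=o(n)$.

Call $j$ *bad* if some base-$q$ digit of $j$ is at least $2$. We show by induction that $D^{(j)}a=D^{(j)}\phi=0$ for all bad $j<qQ$. Note that $a$ and $\phi-ax$ are $q$-th powers.

If $q\nmid j$, then $D^{(j)}a=0$ and $D^{(j)}\phi=D^{(j-1)}a$. The latter vanishes because $j-1$ is either bad or not divisible by $q$.

If $q\mid j$, then $j/q$ is bad, so (4) gives $D^{(j)}\phi=-TD^{(j)}a$. Since $\phi$ is a Laurent series in $x^{-1/2}$, we have $\deg D^{(j)}\phi\le\deg\phi\le n/2$. Thus the rational function $(D^{(j)}a)^2$ has degree at most $-n$. Its denominator has degree at most $2jN\le2qQN=o(n)$, so it is zero. This completes the induction.

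Now take $j=Q(q-1)/2$, which is bad. The $q$-adic digit of $e/2$ in position $Q$ is $(q-1)/2$, so $\binom{e/2}{j}=1$ in $\mathbb F_p$ by Lucas's theorem. Expanding $a$ at a root of $a^2$ of multiplicity $e$ shows that $D^{(j)}a\ne0$, a contradiction.

**Even $q$.** Here $a=\gamma^{q/2}$, and (4) says that $\operatorname{Tr}_{\mathbb F_q/\mathbb F_2}f$ vanishes on $\mathbb F_n$. So each nonzero exponent of $f$ is congruent modulo $n-1$ to $2^l$ times an exponent of $f$, for some $0<l<\log_2q$.

All base-$q$ digits of these exponents are at most $2$, so their binary ones lie in positions $0$ and $1$ modulo $\log_2q$. Since $\log_2q\ge3$, no exponent can contain both a digit $1$ and a digit $2$.

Hence $f=f(0)+\phi_1+\phi_2^2$, where the $\phi_i$ are words without constant term and of degree less than $n/(q-1)$. The word $\phi_1+\phi_2$ has trace zero, so it takes at most $q/2$ values. By its degree it must be zero. Thus $\phi-\phi_1$ is constant. ∎

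*Proof of Theorem 2.* Choose $k_0\ge2$ with $2q^{-k_0}\le c_0$, and put $E=q^{k-1}(n-1)/(q^k-1)$. Then $E\ge n/q$ and $w_k=n-1-2E$.

Suppose a nonzero word of degree at most $n-1-\delta$ has more than $2E$ zeros. Proposition 4 gives a word $\phi$ with
$$E<\deg\phi<q^{m-1}+q^{m-k}.$$
Every cyclic shift of $\deg\phi$ obeys the same upper bound. So its digits are $0$ or $1$, and its ones are at cyclic distance at least $k$. The periodic base-$q$ expansion of $\deg\phi/(n-1)$ is therefore at most $\sum_{j\ge0}q^{-1-jk}$. This says $\deg\phi\le E$, a contradiction. By (1), $d\ge w_k$.

If $k\mid m$, the word $\phi=\operatorname{Tr}_{\mathbb F_{q^k}/\mathbb F_q}\big(x^{(n-1)/(q^k-1)}\big)$ has degree $E$ and takes each nonzero value $E$ times. For distinct $\alpha,\beta\in\mathbb F_q^*$, the word $(\phi-\alpha)(\phi-\beta)$ gives $d\le w_k$. ∎

## 4. Binary codes

Suppose Theorem 1 fails for some $\varepsilon$. By (1), there is a sequence of integers $h=o(n)$ satisfying its hypothesis, and of nonzero words $f$, with
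$$\tfrac34n+h-o(h)\le Z(f)\le\deg f\le\tfrac34n+h.$$
We will show that $h=(1+o(1))(2^i+2^j)$, a contradiction. Closure under cyclic shifts gives:

> **(★)** In every exponent of $f$, read cyclically, each block $11$ is followed by at least $L$ zeros, where $L\to\infty$.

Write $D_j=D^{(2^j)}$. Then $D_j(g^2)=(D_{j-1}g)^2$ for $j\ge1$. The usual product rule holds for $D_j$ whenever one factor is a $2^j$-th power.

Given $\tau\in\mathcal S$ with $\tau'\ne0$, every $g\in\mathcal K$ can be written uniquely as
$$g=(\operatorname{Ev}g)^2+\tau(\operatorname{Od}g)^2,\qquad\text{and then}\qquad\partial g:=g'/\tau'=(\operatorname{Od}g)^2.$$
The operators $\operatorname{Ev}$ and $\operatorname{Od}$ preserve $\mathcal P$ and $\mathcal S$, and send $[t]$ to $[t/2]$.

The notation of Step 1 and of the statement of Lemma 5 is used throughout. Other letters are local to each step.

### Step 1. The basic equation

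Put $s=T/f$. Then $\langle s\rangle=1/4$, and the denominator of $s$ has degree $o(h)$.

Write $f^2+f=Tg$. Differentiating gives $f'=g+Tg'$, so $g=f'$ by degrees. It follows that $s'=1$ and $T=s+s^2f'$. We may therefore write
$$s=x+u^2,\qquad u=C^2+xA^2,\qquad f'=F^2.$$
The functions $u,A,C$, and their derivatives of bounded order, have denominators of degree $o(h)$.

Let $\theta_j=\frac23+\frac1{12}4^{-j}$, the number with binary expansion $0.(10)^j11$. An exponent of $f$ beginning with $(10)^j11$ equals $\theta_jn+e$ with $e\le h/4^j$, and $e$ is even by (★). So there are polynomials $\gamma_j$ of degree at most $h/(2\cdot4^j)$ such that, for every fixed $r$,
$$f=\sum_{j=0}^r\gamma_j^2\,x^{\theta_jn}+[\theta_{r+1}].\tag{5}$$
Put $\gamma=\gamma_0$, so that $\deg\gamma\sim h/2$. The relation $a_{4e}=a_e^4$ gives
$$\gamma_{j+1}^4=\gamma_j',\qquad D_1f'=\gamma^8.$$
In particular $F'=\gamma^4$.

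Taking a square root in $T=s+s^2F^2$ gives $x^{n/2}=u+sF$. Differentiating this gives $F=A^2+\gamma^4s$. Substitute and take another square root. With $y=x^{n/4}$, the result is
$$y=C+Au+\gamma^2s.\tag{6}$$
With $b=A^4$ and $c=\gamma^8$, we also have
$$cs^4+bs^2+s=T,\qquad f'=b+cs^2,\qquad\deg c\sim4h.\tag{7}$$

Steps 2–4 prove that $b\in\mathcal S$. Step 5 then determines $\deg c$.

### Step 2. Products of pairs of support points

**Lemma 5.** We have $\langle(\gamma u)'\rangle\le1/12$. If $\gamma'\ne0$, then $k=\gamma'/\gamma^4$ is a $4^r$-th power for every fixed $r$. In that case $h\to\infty$, and $\kappa=\gamma'/\gamma$ has height $o(h)$.

*Proof.* Define $\eta$ by $\gamma u(1+\eta)=x^{n/8}$, and put $t_j=(1-4^{-j})/24$. Since $u^2=T/f+x$, expansion (5) gives
$$\eta=\sum_{j=1}^r(\gamma_j/\gamma)\,x^{-t_jn}+[-t_{r+1}].\tag{8}$$

Let $\sigma=\prod_{f(\alpha)=1}(x-\alpha)$, with $\alpha$ ranging over $\mathbb F_n$. Partial fractions give $s=\sigma/\sigma'$. Hence $\sigma'=\omega^2$ with $\deg\omega=o(h)$, and $\sigma=U^2+x\omega^2$ for the polynomial $U=\omega u$.

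Let $p_j(G)$ denote the $j$-th power sum of the roots of a polynomial $G$. For $j\ge1$ define $P_j$ by
$$P_j^2=\sum_{\{\alpha,\beta\}}(\alpha\beta)^j,$$
summed over unordered pairs of distinct roots of $\sigma$. The sequence $P_j$ has period $n-1$, and $P_{2j}=P_j^2$.

This sum is a universal polynomial in the first $2j$ elementary symmetric functions of the roots. For $j\le n/9$, these are the same for $\sigma$ and $U^2$. For the doubled roots of $U^2$, the sum equals $p_j(U)^2$. Hence $P_j=p_j(U)$ for $1\le j\le n/9$.

Put $\Pi=\omega\gamma$ and $R_j=P_j+p_j(\Pi)$. Since
$$\frac{U'}U+\frac{\Pi'}\Pi=\frac{\eta'}{1+\eta},$$
$R_j$ is the coefficient of $x^{-j-1}$ in $\eta'/(1+\eta)$ for $1\le j\le n/9$. As $t_1=1/32$, we get $R_j=0$ for $1\le j\le n/33$.

For $0\le l\le\deg\Pi$, it follows that
$$p_{n+64l}(\Pi)=P_{n/64+l}^{64}=P_{1+64l}=p_{1+64l}(\Pi).$$
Thus $\sum(\beta^n-\beta)\beta^{64l}=0$, summed over the roots of $\Pi$ of odd multiplicity. By Vandermonde's determinant, these roots lie in $\mathbb F_n$. Consequently $R_j$ also has period $n-1$, and $R_{2j}=R_j^2$.

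Suppose that $(\gamma_r/\gamma)'\ne0$ for some fixed $r\ge1$, and take $r$ least. By (8), $R_j\ne0$ for some $j=t_rn+l$ with $0\le l=O(h)$. But
$$2^{2r+3}j\equiv\frac{4^r-1}3+2^{2r+3}l\pmod{n-1},$$
and the right side lies between $1$ and $n/33$. This forces $R_j=0$, a contradiction.

So $(\gamma_r/\gamma)'=0$ for every fixed $r$. By (8), $\eta'=[-1/24]$, which proves the first claim.

If $\gamma'\ne0$, then $\gamma_{j+1}^4=\kappa\gamma_j$, so all $\gamma_j$ are nonzero and
$$k=(\gamma_1/\gamma_0)^4=(\gamma_r/\gamma_{r-1})^{4^r}.$$
At a root of $\gamma$ of odd multiplicity $e$, the order of $k$ is $-3e-1$. Hence $e\ge(4^r-1)/3$ for every fixed $r$. These roots are exactly the poles of $\kappa$, all simple, and the remaining claims follow. ∎

### Step 3. The polynomial $\gamma$ is a square

Suppose $\gamma'\ne0$. Put $\tau=1/(k^3\gamma)$ and $X=x/k^8$. In this step only, replace $y,C,A,u,s$ by $y/k^2$, $C/k^2$, $k^2A$, $u/k^4$, $s/k^8$. Then $y$ is still an eighth power, and
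$$y=C+Au+s/\tau^2,\qquad s=X+u^2,\qquad u=C^2+XA^2.$$
Take $\partial,\operatorname{Ev},\operatorname{Od}$ with respect to $\tau$.

We have $\tau'=\kappa\tau$ and $\kappa\tau^3=k^{-8}$. So $X+\tau^3=k^{-8}(x+1/\kappa)$ has derivative zero. It therefore equals $\mu^2$, where $\mu=k^{-4}\mu_*$ and $\mu_*$ has height $o(h)$. Write $\mu=\mu_0^2+\tau a^2$.

We also need degrees on the finer scale $h$. Put $\|g\|=\lim\deg g/\deg\tau$, noting that $\deg\tau\sim4h$. Since $\partial g=g'/(\kappa\tau)$ and $\|\mu\|\le3/2$, we have
$$\|\partial g\|\le\|g\|-1,\qquad\|a\|\le\tfrac14,\qquad\|\partial\mu_0\|<0,\qquad a\ne1.\tag{9}$$
The last statement holds because $a^4/\tau=(\mu_*')^2/\kappa$ has height $o(h)$.

Put
$$v=\frac{u+\mu}\tau,\qquad\alpha=\tau A,\qquad z=\frac{C+A\mu+\mu_0}\tau,\qquad\zeta=\tau z+\tau+\mu_0.$$
Direct substitution gives
$$y+\zeta=v(v+\alpha),\qquad v=(\alpha+a)^2+\tau z^2.\tag{10}$$
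For the rest of this step, measure $\langle\cdot\rangle$ in units of $1/384$. Then $\langle v\rangle=48$, and Lemma 5 gives $z^2=\partial v=[32]$. Hence $z,\zeta=[16]$ and $\langle\alpha\rangle=24$.

**First descent.** Write $\alpha=\rho^2+\tau\beta^2$ and $\nu=z+\beta\rho$. Applying $\operatorname{Od}$ to (10) gives
$$M:=\operatorname{Od}\zeta=(\alpha+a)\beta+z\rho=\nu\rho+\tau\beta^3+a\beta,\qquad M=[8].\tag{11}$$
The first expression shows that $\beta=[4]$, so $\langle\rho\rangle=12$. The second then shows that $\nu\in\mathcal S$.

Applying $\operatorname{Ev}$ to (10) gives
$$y^{1/2}=(\alpha+a)^2+\rho^2(\rho+\tau\beta^2)+W,\qquad W=\operatorname{Ev}\zeta+a\rho+\tau\nu(\nu+\beta)=[12].$$
Hence $\rho^2\,\partial(\rho+\tau\beta^2)=\partial W$, and both sides vanish by (P1). Write $\rho=\rho_1^2+\tau\beta^2$, so that $\langle\rho_1\rangle=6$. Taking a square root,
$$y^{1/4}=\rho^2+\rho_1^2+\rho(\rho_1+1)+a+\sqrt W.$$

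**Second descent.** Write $\rho_1=1+r^2+\tau\xi^2$. Applying $\operatorname{Od}$ to the last equation gives
$$\rho_1\xi+\beta r=\operatorname{Od}(a+\sqrt W)=[3].\tag{12}$$
Thus $\xi=[1]$ and $\langle r\rangle=3$. Moreover $r(\beta+r\xi)=[3]$, so $\nu_1:=\beta+r\xi\in\mathcal S$.

Now $\rho=r^4+[8]$ and $\beta^3=r^3\xi^3+[8]$. So (11) gives $r^3(\nu r+\tau\xi^3)=[8]$. By (P1),
$$\nu r=\tau\xi^3.$$
We finish using the two identities
$$\partial W=0,\qquad M^2=\partial(\tau z)+1+\partial\mu_0.\tag{13}$$

**Case $\nu=0$.** Then $\xi=0$, $\beta\in\mathcal S$, $z=\beta\rho$ and $W=ar^4+[6]$. From $\partial W=0$ we get $\partial a=0$. Squaring (12) then gives $\beta^2=\partial\sqrt a$, so $\|\beta\|\le-7/16$.

Since $\partial(\tau z)=\partial(\tau\beta)\rho+\tau\beta^3$, the second identity in (13) forces $\partial(\tau\beta)=0$ and
$$1=\partial\mu_0+\tau\beta^3+(\tau\beta^3+a\beta)^2.$$
By (9), every term on the right has $\|\cdot\|<0$. This is a contradiction.

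**Case $\nu\ne0$.** Put $\pi=\tau/\nu$, $e=\nu+\nu_1$ and $Y=\xi^4$. Then $\langle Y\rangle=4$ and $\partial Y=0$. Substituting $r=\pi\xi^3$ gives
$$\begin{aligned}
\beta&=\pi Y+\nu_1,\\
\rho&=\pi^4Y^3+\tau\pi^2Y^2+\tau^2Y+1+\tau\nu_1^2,\\
z&=\pi^5Y^4+\pi^4eY^3+\tau\pi^2eY^2+\pi(1+\tau\nu_1e)Y+e+\tau\nu_1^3,\\
M&=\tau\pi^2eY^2+\pi(\tau e^2+a)Y+\nu+a\nu_1+\tau\nu_1^2e.
\end{aligned}$$
By (P2), we may compare coefficients of powers of $Y$ in the second identity of (13).

- The coefficient of $Y^4$ gives $\partial(1/\nu)=e^2$. Write $1/\nu=g^2+\tau e^2$.
- The coefficient of $Y^3$ gives $\partial(\tau e)=0$.
- The coefficient of $Y$ then gives $\partial\big((1+\tau e^2)/\nu\big)=0$, that is, $e(g+1)=0$.

Also
$$W=a\pi^4Y^3+\tau(g+a)\pi^2Y^2+[6].$$
So $\partial W=0$ gives $\partial a=0$ and $\partial(\tau g)=a$. Since $a\ne1$, we have $g\ne1$, and therefore $e=0$.

The coefficients of $Y^2$ and $Y^0$ now give $a=0$ and $g^{-4}=1+\partial\mu_0$. Thus $\|g+1\|<0$, and
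$$0=\partial(\tau g)=1+\partial\big(\tau(g+1)\big)$$
contradicts (9).

We conclude that $\gamma'=0$.

### Step 4. The coefficient $b$ lies in $\mathcal S$

Suppose that $\beta=\langle b\rangle>0$. Let $t\ge2$ be largest such that $b$ and $c$ are both $2^t$-th powers. Then $2^t\le\deg c<n$.

Put $s_j=D_js$ and $s_{-1}=0$. Then $s_0=1$, and (7) gives
$$s_j=bs_{j-1}^2+cs_{j-2}^4+s^2D_jb+s^4D_jc\qquad(1\le j\le t).\tag{14}$$
For $j<t$ the last two terms vanish. So $s_j$ is a $2^t$-th power with $\langle s_j\rangle=(2^j-1)\beta$. Since $\langle s_j\rangle\le1/4$, the integer $t$ is bounded, and we may take it to be fixed.

For $j=t$, every term of (14) other than $s^4D_tc$ is $[3/4]$. By (P1), $D_tc=0$. Hence $b_*:=D_tb\ne0$.

Put $c_*=D_{t+1}c$. We have $D_tf'=b_*+cs_{t-1}^2$ and $D_ts_{t-1}=D_{t-1}s_t=b_*s_{t-2}^2$. By (★) and Lucas's theorem, $D_{t+1}D_tf'=0$. Therefore
$$D_{t+1}b_*=c_*s_{t-1}^2+cb_*^2s_{t-2}^4.\tag{15}$$

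If $c_*=0$, then $cb_*s_{t-2}^4=(D_{t+1}b_*)/b_*$ has negative degree. This is impossible, because $\deg c\sim4h$ and the nonzero function $b_*s_{t-2}^4$ has a denominator of degree $o(h)$.

So $c_*\ne0$. By Step 3, $c$ is a sixteenth power, and hence $t\ge3$. Using (14), rewrite (15) as
$$D_{t+1}b_*=(c_*b^2+cb_*^2)s_{t-2}^4+c_*c^2s_{t-3}^8.$$
The left side is $[\beta]$, while $\langle s_{t-2}^4\rangle=(2^t-4)\beta$ and the last term has $\langle\cdot\rangle=(2^t-8)\beta$. By (P1) the factor in parentheses vanishes, and then $t=3$.

Write $b=a^8$ and $c=\lambda^{16}$, so that $A=a^2$ and $\gamma=\lambda^2$. The conclusions just obtained read
$$\lambda'\ne0,\qquad(\lambda a)'=0,\qquad D_1a'=(\lambda')^2\lambda^4.$$
By (★), $D_5D_4c=D_5D_4D_1f'=0$. So $\lambda'=g^2$ with $g$ a square. Hence $a=\lambda e^2$ with $e\in\mathcal P$ and $e'=g\lambda^2$.

Now take $\partial,\operatorname{Ev},\operatorname{Od}$ with respect to $\lambda$, and measure $\langle\cdot\rangle$ in units of $\langle e\rangle>0$. Then $\partial e=\lambda^2/g$. Write
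$$x=x_0^2+\lambda/g^2,\qquad x_0=x_1^2+\lambda x_2^2,\qquad\pi=(\lambda^3e^6+\lambda^2)/g.$$
Differentiating (6) gives $C'=(g\pi)^2$, so $C=R^2+\lambda\pi^2$ with $R\in\mathcal P$. The square root of (6) is
$$y^{1/2}=V+aC+\lambda^2u,\qquad V=R+x_0(\lambda^3e^6+\lambda^2).$$
Applying $\operatorname{Od}$ and $\operatorname{Ev}$ gives
$$\operatorname{Od}V=eR+\lambda^3e^4/g,\qquad y^{1/4}=\operatorname{Ev}V+\lambda e\pi+\lambda C+\lambda x_0a^2.\tag{16}$$

Put $R_*=\operatorname{Od}\operatorname{Ev}V$. Applying $\operatorname{Od}$ to the second equation of (16) gives
$$R=R_*+\lambda^3e^3/g+\lambda x_1e^2+\operatorname{Od}(\lambda^3e/g).$$
Substitute this into the first equation. The terms $\lambda x_1e^3$ and $e\operatorname{Od}(\lambda^3e/g)$ cancel, leaving $eR_*=\operatorname{Od}R_*+[1]$. Hence $R_*\in\mathcal S$. Consequently
$$\operatorname{Ev}V=\lambda^2x_2e^3+\theta e+[1/4],\qquad\theta=\lambda^3/g+\lambda\operatorname{Od}x_1.$$

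Now $\partial\operatorname{Ev}V=R_*^2\in\mathcal S$, and $\partial e$ is a nonzero element of $\mathcal S$. Comparing coefficients of $e^2$ and $e$ gives $x_2=0$ and $\partial\theta=0$. These two equations say
$$x_1^4=x+\lambda/\lambda',\qquad\lambda^2\lambda'=\Big(\lambda\sqrt{x_1'}\Big)'.$$
Here $\lambda$ is a nonconstant polynomial. In the second equation the left side has degree at least $2\deg\lambda$, while the right side has degree at most $\frac98\deg\lambda$. This contradiction proves that $b\in\mathcal S$.

### Step 5. The degree of $c$

The cubic $W^3+b^2W+c$ is separable, since $c\ne0$. Let $w$ be a nonconstant root. Differentiating the cubic gives $w'=0$. So $w=\omega^{2^r}$ in $\mathbb F_n(x,w)$, with $r\ge1$ and $\omega'\ne0$. Here $r$ need not be bounded.

The coefficients of the minimal polynomial of $w$ have height $o(n)$, and they are the $2^r$-th powers of those of $\omega$. This has two consequences. First, $2^r=o(n)$. Second, implicit differentiation expresses $D_rw=(\omega')^{2^r}$ as a nonzero element of $\mathcal S(w)$. By (P2), $\langle w\rangle=\langle D_rw\rangle=0$.

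Put
$$\phi=(s+bs^2)w+s^2w^2.$$
Since $w$ is a $2^r$-th power, the product rule gives $D_r\phi=[1/2]$.

On the other hand, (7) gives $\phi^2+\phi=wT$. Applying $D_0,D_1,\dots,D_r$ to this identity, one at a time, gives $D_j\phi=w^{2^j}$ for $j<r$, and
$$D_r\phi=w^{2^r}+TD_rw.$$
Since $\langle TD_rw\rangle=1$, we must have $2^r\deg w=n+o(n)$. Thus
$$\deg w=(1+o(1))\,2^{m-r}.$$

So every root of the cubic has degree either $0$ or asymptotic to a power of $2$. The three roots sum to zero, so the two largest degrees are equal. Their product is $c$, and therefore
$$4h\sim\deg c=(1+o(1))(2^i+2^j)$$
for some integers $i,j$. This contradicts the hypothesis on $h$ and proves Theorem 1. ∎
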